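\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[capitalise]{cleveref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\conv}{{\rm conv}}
\newcommand{\intr}{{\rm int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A counterexample to Zong's conjecture on blocking numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Blocking number, covering number, packing by translates, convex body, normed space}

\subjclass[2020]{Primary 52C17; Secondary 52A20, 52A21, 52A37}

\begin{document}

\begin{abstract}
We show that for every $n\ge2$ there are $n$-dimensional convex bodies with blocking number at most $n+2$. Zong's conjectured lower bound $2n$ therefore fails in every dimension $n\ge3$, while no body has blocking number below $n+1$. We pass to polytopes and prescribe the structure of a covering of the boundary, which reduces the problem to a small system of inequalities that is verified by hand.
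\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a convex body in the Euclidean space $\E^n$, with interior $\intr(K)$ and boundary $\partial K$. Two translates of $K$ \emph{overlap} if their interiors meet, and they \emph{touch} if they meet but do not overlap. Zong~\cite{Zo1} defined the \emph{blocking number} $B(K)$ as the least number of pairwise non-overlapping translates of $K$ which touch $K$ and leave no room for one more: every translate touching $K$ has to overlap one of them. Thus $B(K)$ is the minimum counterpart of the translative kissing number. Zong conjectured that
\begin{equation}\label{eqn:conj}
2n\le B(K)\le 2^n
\end{equation}
for every convex body $K$ in $\E^n$, see~\cite{DLMZ} and the surveys~\cite{Zo2,Sw}.

The conjecture is true in the plane, where $B(K)=4$ for every $K$ by~\cite{Zo1}. Dalla, Larman, Mani-Levitska and Zong~\cite{DLMZ} proved that the blocking number is $2^n$ for the $n$-dimensional cube, $6$ for the three-dimensional ball and $9$ for the four-dimensional ball. They also found a conditional lower bound for general bodies. Further estimates were obtained by Yu and Zong~\cite{YZ}. It is easy to check that the unit ball of $\ell_p^n$ with $\log_2n<p<\infty$ is blocked by $2n$ translates placed along the coordinate axes. To the best of our knowledge, no body with $B(K)<2n$ has been found before.

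Blocking is closely related to Hadwiger's covering problem. For a centrally symmetric $K$, a blocking configuration gives a covering of $\partial K$ by the same number of translates of $\intr(K)$. Hence the upper bound in~\eqref{eqn:conj} would imply Hadwiger's conjecture for such bodies. In $\E^3$, Papadoperakis~\cite{Pa} showed that $16$ translates of the interior suffice to cover any convex body. Prymak~\cite{Pr} reduced this to $14$, and the sharp value $8$ was recently obtained by Aiger, Har-Peled and \v{Z}u\v{z}i\'c~\cite{AHZ}. For high dimensions, see Gorodzha~\cite{Go}. In the opposite direction, the covering interpretation gives only
\begin{equation}\label{eqn:trivial}
B(K)\ge n+1.
\end{equation}

Our main result is that~\eqref{eqn:trivial} is within one of the truth.

\begin{theorem}\label{thm:main}
For any $n\ge2$, there is a non-empty set of convex bodies $K\subset\E^n$, open in the Hausdorff metric, on which $B(K)\le n+2$.
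\end{theorem}

Consequently, the lower bound in~\eqref{eqn:conj} is false for every $n\ge3$. For instance, there is a three-dimensional body which is blocked by five translates. The counterexamples can be taken to be centrally symmetric polytopes, or centrally symmetric bodies which are smooth and strictly convex.

The method resembles that of~\cite{Pr}, which in turn builds on~\cite{Pa}. In~\cite{Pr} a general body is replaced by polytopes inside a parallelepiped, and the structure of the covering is fixed in advance, so that only linear inequalities remain to be checked. In that structure, an edge which is not covered by the two translates at its ends has its middle portion covered by a third translate, whose main duty lies elsewhere. Our proof has a similar scheme and a similar device, but here the body is the unknown. We perturb a cylinder so that no separate translate is needed for its bottom face. This opens a gap in the middle of one vertical edge, and a translate which is already present closes the gap. No result of~\cite{Pa,Pr} is needed in the proof, and no computer is used.

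In \cref{sec:discr}, we restate the problem in terms of coverings, introduce a class of configurations suitable for induction on the dimension, and show that it is enough to work with polytopes (\cref{lem:polytope}). Then we describe the system of inequalities which raises the dimension by one at the cost of a single translate. The verification is carried out in \cref{sec:verif}.

\section{Discretization and reduction to a system of inequalities}\label{sec:discr}

Below ``symmetric'' means symmetric about the origin, and $\|\cdot\|_K$ is the norm whose unit ball is a symmetric convex body $K$. We call a finite set $\{x_1,\dots,x_m\}\subset\partial K$ a \emph{blocking set} of such a body if $\|x_i-x_j\|_K\ge1$ for $i\ne j$ and
\begin{equation}\label{eqn:cover}
\partial K\subset\bigcup_{i=1}^m(x_i+\intr(K)).
\end{equation}
For an arbitrary convex body $K$, put $D=\frac12(K-K)$. The translates $K+2x$ and $K+2y$ overlap precisely when $\|x-y\|_D<1$, and they touch precisely when $\|x-y\|_D=1$. Therefore, $B(K)$ is the least size of a blocking set of $D$.

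This also explains~\eqref{eqn:trivial}. For any $n$ points $x_i$ there is a non-zero linear functional which is non-positive at all of them, and a point of $D$ maximizing this functional lies in none of the sets $x_i+\intr(D)$.

We begin with the stability of~\eqref{eqn:cover}.

\begin{lemma}\label{lem:stable}
Suppose a symmetric convex body $K$ and points $x_1,\dots,x_m$ satisfy~\eqref{eqn:cover}. Then:\\
(i) there is $\kappa\in(0,1)$ such that $\min_i\|y-x_i\|_K\le1-\kappa$ for all $y\in\partial K$;\\
(ii) with $\eps=\kappa/4$, the inclusion~\eqref{eqn:cover} also holds for any symmetric convex body $K'$ and any points $x_i'$ such that $(1-\eps)K\subset K'\subset(1+\eps)K$ and $\|x_i'-x_i\|_K\le\eps$.
\end{lemma}
\begin{proof}
Part (i) follows from the compactness of $\partial K$. If $y\in\partial K'$, then $|\|y\|_K-1|\le\eps$. Applying (i) to $y/\|y\|_K$, we find $i$ with $\|y-x_i'\|_K\le1-\kappa+2\eps<1-\eps$, so $y-x_i'\in\intr(K')$.
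\end{proof}

For the induction we need blocking sets in which two of the blocking translates touch each other. Let $K$ be a symmetric convex body and $X=(x_1,\dots,x_m)$, $m\ge2$. We say that the pair $(K,X)$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] $\|x_i\|_K=1$ for all $i$, $\|x_1-x_2\|_K=1$, and $\|x_i-x_j\|_K>1$ for all other pairs of distinct indices;
\item[(A2)] the inclusion~\eqref{eqn:cover} holds;
\item[(A3)] the $2m+2$ points $\pm x_1,\dots,\pm x_m,\pm(x_1-x_2)$ are distinct, and none of them is in the convex hull of the others.
\end{itemize}
Let $Z(X)$ denote the set of the points listed in (A3).

\begin{lemma}\label{lem:polytope}
For any admissible pair $(K,X)$:\\
(i) there is a symmetric polytope $L$ such that $(L,X)$ is admissible and every point of $Z(X)$ is a vertex of $L$;\\
(ii) there is a symmetric polytope $L_0$ for which $X$ is a blocking set and $\|x_i-x_j\|_{L_0}>1$ whenever $i\ne j$.
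\end{lemma}
\begin{proof}
Take $\eps$ from \cref{lem:stable} and a symmetric polytope $P$ with $(1-\eps)K\subset P\subset\intr(K)$. Put
\[
L=\conv(P\cup Z(X)),\qquad L_0=\conv(P\cup\{\pm x_1,\dots,\pm x_m\}).
\]
Both polytopes lie between $(1-\eps)K$ and $K$, so they satisfy~\eqref{eqn:cover}. The points $x_i$ are on the boundary of both, and the differences which are outside $K$ are outside both.

No point $z\in Z(X)$ is a convex combination of points of $P\cup(Z(X)\setminus\{z\})$. Indeed, since $z\in\partial K$ and $P\subset\intr(K)$, such a combination could not involve points of $P$, and then it would contradict (A3). Hence every point of $Z(X)$ is a vertex of $L$, and $x_1-x_2\notin L_0$.
\end{proof}

\begin{corollary}\label{cor:open}
If there is an admissible pair with $m$ points in $\E^n$, then $B(K)\le m$ for all $K$ in a non-empty open set of convex bodies in $\E^n$.
\end{corollary}
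\begin{proof}
If $K$ is close enough to $L_0$, then so is $D=\frac12(K-K)$. The points $x_i/\|x_i\|_D$ are then close to $x_i$ and their mutual distances in $\|\cdot\|_D$ exceed $1$. By \cref{lem:stable}~(ii), they form a blocking set of $D$.
\end{proof}

\begin{remark}\label{rem:cyl}
The lower bound in~\eqref{eqn:conj} does hold for every symmetric cylinder $K\subset\E^n$. No translate of $\intr(K)$ meets both bases, and each base is an $(n-1)$-dimensional body, so at least $n$ translates are required to cover it. Our examples will be arbitrarily close to cylinders, and the whole gain comes from the perturbation.
\end{remark}

Now let us describe the step from $\E^n$ to $\E^{n+1}$. Fix an admissible pair $(L,(v_1,\dots,v_m))$ in $\E^n$ as in \cref{lem:polytope}~(i). Write $\|\cdot\|=\|\cdot\|_L$ and $p=v_1-v_2$. For each vertex $q$ of $L$, choose a linear functional $f_q$ with $f_q(q)=1$ and $f_q<1$ on $L\setminus\{q\}$. By symmetry, $|f_q(y)|\le\|y\|$ for all $y$, and $|f_q|<1$ on $L\setminus\{q,-q\}$. Using \cref{lem:stable}~(i), fix $\kappa\in(0,1)$ such that
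\begin{align}
\min_j\|y-v_j\|&\le1-\kappa &&\text{for all }y\in\partial L,\label{eqn:k1}\\
|f_q(q')|&\le1-\kappa &&\text{for all vertices }q,q'\text{ of }L\text{ with }q'\ne\pm q.\label{eqn:k2}
\end{align}
Two of the functionals are special, namely $a=f_{v_1}$ and $c=f_p$. By (A3) and~\eqref{eqn:k2},
\begin{equation}\label{eqn:k3}
|c(v_j)|\le1-\kappa\ \ (j\ge1),\qquad |a(v_j)|\le1-\kappa\ \ (j\ge2),\qquad |a(p)|\le1-\kappa.
\end{equation}

In what follows $\gamma\in(0,\kappa/2)$ is a sufficiently small parameter. How small it must be, as well as the constants in the $O$-notation, depends only on the data fixed above. We move four vertices of $L$ outwards. Set
\[
(\pm p)^*=\pm(1+\gamma)p,\qquad(\pm v_1)^*=\pm(1+\gamma^2)v_1,
\]
and $q^*=q$ for the other vertices $q$ of $L$. Let $M$ be the convex hull of all the points $q^*$.

\begin{lemma}\label{lem:M}
(i) We have $L\subset M\subset(1+\gamma)L$ and
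\[
\|v_j\|_M=1\ \ (j\ge2),\qquad\|v_1\|_M\le\frac1{1+\gamma^2},\qquad\|p\|_M\le\frac1{1+\gamma}.
\]
(ii) If $\|y\|_M\le1+\gamma^3$, then $\|y\|<1+2\gamma$, $c(y)<1+2\gamma$ and $a(y)<1+2\gamma^2$.\\
(iii) If $\|y\|_M\le1+\gamma^3$ and $c(y)\ge1-4\gamma$, then $\|y-p\|=O(\gamma)$.\\
(iv) If $\|y\|_M\le1+\gamma^3$ and $a(y)\ge1-2\gamma^2$, then $\|y-v_1\|=O(\gamma^2)$.
\end{lemma}
\begin{proof}
The inclusions and the two inequalities in (i) are immediate. Let $q$ be a vertex of $L$. Since $(1+\gamma)(1-\kappa)\le1-\kappa/2$, it follows from~\eqref{eqn:k2} that $f_q\le1-\kappa/2$ at each point spanning $M$ other than $q^*$. So the maximum of $f_q$ on $M$ is $f_q(q^*)$. This maximum equals $1$ for $q=v_j$, $j\ge2$, equals $1+\gamma$ for $q=p$, and equals $1+\gamma^2$ for $q=v_1$. This gives the rest of (i), and also (ii).

Any $u\in M$ can be written as $u=(1-\theta)q^*+\theta u'$ with $\theta\in[0,1]$, $u'\in M$ and $f_q(u')\le1-\kappa/2$. Then $f_q(q^*)-f_q(u)\ge\theta\kappa/2$ and $\|u-q^*\|\le2(1+\gamma)\theta\le3\theta$. Hence
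\[
\|u-q^*\|\le\frac6\kappa\bigl(f_q(q^*)-f_q(u)\bigr).
\]
We apply this to $u=y/(1+\gamma^3)$, for which $\|y-u\|=O(\gamma^3)$. Taking $q=p$ we obtain (iii), and taking $q=v_1$ we obtain (iv).
\end{proof}

Let $K\subset\E^{n+1}$ be the set of all $(y,t)\in\E^n\times\mathbb{R}$ satisfying
\begin{align}
|t|&\le10,\label{eqn:1}\\
\|y\|_M+\gamma^3(|t|-1)&\le1,\label{eqn:2}\\
|c(y)-2\gamma t|&\le1+6\gamma,\label{eqn:3}\\
|a(y)-2\gamma^2t|&\le1+8\gamma^2.\label{eqn:4}
\end{align}
The left hand sides are convex, even and piecewise linear, and all four inequalities are strict at the origin. So $K$ is a symmetric polytope, and a point is interior to $K$ exactly when it satisfies \eqref{eqn:1}--\eqref{eqn:4} strictly. By~\eqref{eqn:2}, we have $\|y\|_M\le1+\gamma^3$ on $K$, so parts (ii)--(iv) of \cref{lem:M} apply to the points of $K$. The translation vectors will be
\begin{equation}\label{eqn:points}
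x_1=(v_1,-4),\qquad x_j=(v_j,-1)\ \ (2\le j\le m),\qquad x_{m+1}=(0,10).
\end{equation}

The intended structure of the covering is as follows. The translate by $x_{m+1}$ covers the top face and most of the upper quarter of the lateral surface, using the slight taper in~\eqref{eqn:2}. The translates by $x_1,\dots,x_m$ cover the rest. For the cylinder $L\times[-10,10]$ they would miss the centre of the bottom face. Inequality~\eqref{eqn:4} makes $K$ extend further in the direction $v_1$ at height $6$ than at height $-4$, and this puts the centre into $x_1+\intr(K)$. The price is that a middle portion of the vertical edge over $v_1$, just above height $6$, is missed by both $x_1+\intr(K)$ and $x_{m+1}+\intr(K)$. Moving the vertex $p$ outwards allows $x_2+\intr(K)$ to cover this portion, while~\eqref{eqn:3} keeps $x_1$ and $x_2$ at distance $1$.

\section{Verification of the covering}\label{sec:verif}

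The induction starts in the plane. Take the Euclidean unit disc and the four unit vectors with polar angles $0^\circ$, $60^\circ$, $160^\circ$, $260^\circ$, in this order. The first two form an angle of $60^\circ$ and any other two form an angle of at least $100^\circ$, so (A1) holds. Each point of the circle is within $50^\circ$ of one of the four vectors, so (A2) holds. The difference of the first two vectors has polar angle $300^\circ$. Thus the points in (A3) are ten distinct points of the circle, and the pair is admissible.

By \cref{lem:polytope}~(i) and the next proposition, there is an admissible pair with $n+2$ points in $\E^n$ for every $n\ge2$. Then \cref{thm:main} follows from \cref{cor:open}.

\begin{proposition}\label{prop:main}
For sufficiently small $\gamma$, the polytope $K$ defined by \eqref{eqn:1}--\eqref{eqn:4} and the points $x_1,\dots,x_{m+1}$ defined by~\eqref{eqn:points} form an admissible pair in $\E^{n+1}$.
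\end{proposition}

\begin{proof}
We start with (A1). By \cref{lem:M}~(i) and~\eqref{eqn:k3}, each of the following points satisfies the indicated inequality with equality and the other three strictly:
\begin{center}
\begin{tabular}{ll}
$x_{m+1}=(0,10)$: & inequality~\eqref{eqn:1};\\
$x_j=(v_j,-1)$, $2\le j\le m$: & inequality~\eqref{eqn:2};\\
$x_1-x_2=(p,-3)$: & inequality~\eqref{eqn:3};\\
$x_1=(v_1,-4)$: & inequality~\eqref{eqn:4}.
\end{tabular}
\end{center}
For the last two points, the strictness of~\eqref{eqn:2} comes from
\[
\frac1{1+\gamma}+2\gamma^3<1\qquad\text{and}\qquad\frac1{1+\gamma^2}+3\gamma^3<1.
\]
So all these points are on $\partial K$. For $j\le m$, the difference $x_{m+1}-x_j$ violates~\eqref{eqn:1}. For distinct $i,j\le m$ with $\{i,j\}\ne\{1,2\}$, we have $\|v_i-v_j\|>1+2\gamma$ when $\gamma$ is small, so $x_i-x_j\notin K$ by \cref{lem:M}~(ii). This proves (A1).

Next we check (A3). The points $\pm x_1,\dots,\pm x_m,\pm(x_1-x_2)$ project to distinct vertices of $L$, and $\pm x_{m+1}$ project to the origin. Hence none of the former is a convex combination of the remaining points. The same is true for $\pm x_{m+1}$, because all the other points have $|t|\le4$.

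It remains to prove (A2). We will repeatedly use the following fact, which is immediate from \eqref{eqn:1}--\eqref{eqn:4} for small $\gamma$:
\begin{equation}\label{eqn:deep}
\text{if }\ \|u\|\le1-\kappa/2\ \text{ and }\ |\tau|<10,\ \text{ then }\ (u,\tau)\in\intr(K).
\end{equation}
Let $z=(y,t)\in\partial K$. We need to find $j$ such that $z-x_j\in\intr(K)$.

\smallskip
\emph{Case 1: $-10<t\le5$.} One of \eqref{eqn:2}--\eqref{eqn:4} is an equality at $z$. Each of $\|y\|_M$, $|c(y)|$, $|a(y)|$ is at most $\|y\|$, so $\|y\|\ge1-14\gamma$. Together with \cref{lem:M}~(ii) this gives $\|y\|=1+O(\gamma)$. Applying~\eqref{eqn:k1} to $y/\|y\|$, we find $j\le m$ with
\[
\|y-v_j\|\le1-\kappa+O(\gamma)\le1-\kappa/2.
\]
The last coordinate of $z-x_j$ is $t+1$ or $t+4$, so it lies in $(-9,9]$. By~\eqref{eqn:deep}, $z-x_j\in\intr(K)$.

\smallskip
\emph{Case 2: $t=-10$.} The last coordinate of $z-x_j$ equals $-6$ for $j=1$ and $-9$ for $2\le j\le m$, so~\eqref{eqn:1} is strict for all these points. Put $s=\|y\|$. If $s\ge1$, then $s=1+O(\gamma)$ and we argue as in Case~1.

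Suppose $\gamma^2/2\le s<1$. By~\eqref{eqn:k1}, there is $j\le m$ with $\|y/s-v_j\|\le1-\kappa$. We have
\begin{equation}\label{eqn:comb}
y-v_j=s(y/s-v_j)+(1-s)(-v_j).
\end{equation}
Hence $\|y-v_j\|_M\le\|y-v_j\|\le1-\kappa s$, and the left hand side of~\eqref{eqn:2} at $z-x_j$ is at most $1-\kappa\gamma^2/2+8\gamma^3<1$. By~\eqref{eqn:comb} and~\eqref{eqn:k3}, $|c(y-v_j)|\le1-\kappa$, so~\eqref{eqn:3} is strict. If $j\ge2$, the same reasoning shows that~\eqref{eqn:4} is strict. If $j=1$, then~\eqref{eqn:comb} and $a(v_1)=1$ give $-1\le a(y-v_1)\le1-\kappa$. The expression under the absolute value in~\eqref{eqn:4} is $a(y-v_1)+12\gamma^2$, which therefore belongs to $(-1,1)$. Thus $z-x_j\in\intr(K)$.

Finally, suppose $s<\gamma^2/2$, and consider $z-x_1=(y-v_1,-6)$. By \cref{lem:M}~(i), the left hand side of~\eqref{eqn:2} at this point is at most
\[
\frac{\gamma^2}2+\frac1{1+\gamma^2}+5\gamma^3=1-\frac{\gamma^2}2+O(\gamma^3)<1.
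\]
The left hand side of~\eqref{eqn:3} is at most $1-\kappa+O(\gamma)<1$. The expression under the absolute value in~\eqref{eqn:4} is $-1+12\gamma^2+a(y)\in(-1,0)$. Thus $z-x_1\in\intr(K)$.

\smallskip
\emph{Case 3: $5<t\le10$.} First we try $z-x_{m+1}=(y,t-10)$. Since $z\in K$ and $|t-10|<t$, this point satisfies~\eqref{eqn:1} and~\eqref{eqn:2} strictly. Passing from $t$ to $t-10$ strictly increases the expressions under the absolute values in~\eqref{eqn:3} and~\eqref{eqn:4}, so their lower bounds also hold strictly. Only the two upper bounds can fail. Therefore, $z-x_{m+1}\in\intr(K)$ unless
\begin{equation}\label{eqn:bad-c}
c(y)\ge1+2\gamma(t-7)
\end{equation}
or
\begin{equation}\label{eqn:bad-a}
a(y)\ge1+2\gamma^2(t-6).
\end{equation}

Assume~\eqref{eqn:bad-c}. Then $t<8$ by \cref{lem:M}~(ii). Since $t>5$, we also have $c(y)\ge1-4\gamma$, so $\|y-p\|=O(\gamma)$ by \cref{lem:M}~(iii). By~\eqref{eqn:k1}, there is $j\le m$ with $\|p-v_j\|\le1-\kappa$. Here $j\ne1$, because $\|p-v_1\|=\|v_2\|=1$. So $z-x_j=(y-v_j,t+1)$, where $\|y-v_j\|\le1-\kappa/2$ and $6<t+1<9$. By~\eqref{eqn:deep}, $z-x_j\in\intr(K)$.

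Assume~\eqref{eqn:bad-a}; this is the middle portion of the edge over $v_1$. Then $t<7$ by \cref{lem:M}~(ii). We also have $a(y)\ge1-2\gamma^2$, so $\|y-v_1\|=O(\gamma^2)$ by \cref{lem:M}~(iv). Therefore,
\[
z-x_2=(u,\tau),\qquad\text{where}\quad\|u-p\|=O(\gamma^2)\quad\text{and}\quad6<\tau<8.
\]
Clearly~\eqref{eqn:1} is strict at this point. By \cref{lem:M}~(i) and~\eqref{eqn:k3},
\begin{align*}
\|u\|_M+\gamma^3(\tau-1)&\le\frac1{1+\gamma}+O(\gamma^2)<1,\\
c(u)-2\gamma\tau&=1-2\gamma\tau+O(\gamma^2)\in(0,1),\\
|a(u)-2\gamma^2\tau|&\le1-\kappa+O(\gamma^2)<1.
\end{align*}
So \eqref{eqn:2}--\eqref{eqn:4} are strict as well, and $z-x_2\in\intr(K)$. This completes the proof of (A2).
\end{proof}

We close with two remarks on what remains open. By~\eqref{eqn:trivial} and \cref{thm:main}, the least blocking number of an $n$-dimensional convex body is either $n+1$ or $n+2$. It is $n+1$ for $n=1$ and $n+2$ for $n=2$, and we do not know which value is correct for $n\ge3$. Our construction says nothing about the upper bound in~\eqref{eqn:conj}.

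\end{document}
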